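\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{observation}{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sep}{\mathrel{\#}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\val}{val}

\title{On the Growth Rates of Edge-Colored Saturation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite family $\C$ of $t$-edge-colored graphs, $\sat_t(n,\C)$ is the least size of a $t$-edge-colored graph of order $n$ that avoids $\C$ but acquires a member of $\C$ whenever an edge is added in any color. Uncolored saturation functions are bounded or linear, and the colored ones determined so far have order $1$, $n$, $n\log n$ or $n^2$.

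We characterize the efficiently computable orders of magnitude that occur. For every $t\ge2$, an unbounded polynomial-time computable function $f$ is the order of $\sat_t(n,\C)$ for some finite $\C$ if and only if $f(n)=\Omega(n)$ and $f(n)=O(f(m)+n|n-m|)$ uniformly in $m$ and $n$. Examples include $n^\alpha$ for every rational $\alpha\in[1,2]$, as well as $n^{\sqrt2}$, $n\log\log n$ and $n^2/\log n$. We also show that it is undecidable whether a colored saturation function is linear or quadratic. The same growth rates, and the same undecidability, occur for families invariant under permutations of four colors and for finite families of uncolored $3$-uniform hypergraphs.

{\bf Keywords: saturation; edge-coloring; growth rate; undecidability}
\end{abstract}

\section{Growth Rates in Edge-colored Saturation}

A graph or hypergraph is \emph{$\f$-saturated} if it is maximal with respect to containing no member of the family $\f$. The least size of such a structure on $n$ vertices is denoted $\sat(n,\f)$. This function goes back to Erd\H os, Hajnal and Moon \cite{EHM}. For graphs its order of magnitude is completely understood: K\'aszonyi and Tuza \cite{KT} proved that it is always $O(n)$, and it is either bounded or linear.

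Hanson and Toft \cite{HT} extended the problem to graphs whose edges are colored from $[t]=\{1,\dots,t\}$. Let $\C$ be a family of such graphs, each with at least one edge. A $t$-edge-colored graph is \emph{$\C$-free} if it has no member of $\C$ as a colored subgraph. Call a nonedge \emph{blocked} if adding it in any one of the $t$ colors produces a member of $\C$. A $\C$-free graph is \emph{$(\C,t)$-saturated} if all its nonedges are blocked, and $\sat_t(n,\C)$ is the least size of such a graph of order $n$.

The theorem of K\'aszonyi and Tuza fails in this setting. Barrus, Ferrara, Vandenbussche and Wenger \cite{BFVW} considered the family $\R(H)$ of rainbow colorings of $H$. They showed that stars have quadratic saturation number and conjectured the order $n\log n$ for cliques. The conjecture was proved independently by Ferrara \emph{et al.}\ \cite{F+}, by Gir\~ao, Lewis and Popielarz \cite{GLP}, and by Kor\'andi \cite{K}. Ferrara \emph{et al.}\ also showed that the colorings of $K_k$ with exactly $c$ colors give order $n$ or $n\log n$, according to the value of $c$. Gir\~ao, Lewis and Popielarz proved that $\sat_t(n,\R(H))=O(n\log n)$ for $t\ge e(H)$ whenever $H$ has no isolated vertices and is not a star.

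To our knowledge, $1$, $n$, $n\log n$ and $n^2$ are the only orders of magnitude that have been established for finite families of edge-colored graphs. The conclusion of \cite{F+} asks what can happen for more general families, in which the colors need not play symmetric roles.

\subsection{Finite Families}

We show that a colored saturation function cannot jump too quickly, and that among efficiently computable functions of at least linear growth this is the only restriction.

Let $\N=\{1,2,\dots\}$. Call $f:\N\to\N$ \emph{admissible} if there is a constant $A$ such that
\begin{equation}\label{adm}
f(n)\ge n/A\qquad\text{and}\qquad f(n)\le A\big(f(m)+n|n-m|\big)\qquad\text{for all }m,n\in\N .
\end{equation}
Taking $m=1$ gives $f(n)=O(n^2)$. Throughout, polynomial time means time polynomial in the number of binary digits of the input.

\begin{theorem}\label{main}
Let $t\ge2$, and let $f:\N\to\N$ be unbounded and computable in polynomial time. There is a finite family $\C$ of $t$-edge-colored graphs with
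$$\sat_t(n,\C)=\Theta(f(n))$$
if and only if $f$ is admissible.
\end{theorem}

The ``only if'' direction does not use computability. Some hypothesis of this kind is needed for the converse, since there are only countably many finite families.

If $g\ge1$ and $|g(n+1)-g(n)|$ is bounded, then every $f:\N\to\N$ of order $ng(n)$ is admissible. Moreover, $O(\log\log n)$ digits of $\alpha$ determine $n^\alpha$ up to a constant factor. This gives the following examples.

\begin{corollary}
Each of these functions is the order of $\sat_2(n,\C)$ for some finite family $\C$.
\begin{enumerate}
\item $n^\alpha$, for every $\alpha\in[1,2]$ whose first $j$ binary digits are computable in time $2^{O(j)}$. This includes all algebraic numbers in $[1,2]$, as well as $\pi/2$.
\item $n\log^*n$, $n\log\log n$, $n\sqrt{\log n}$ and $n^2/\log n$.
\item $n(1+\Delta(n))$, where $\Delta(n)$ is the distance from $n$ to the nearest power of $2$. This function oscillates between linear and quadratic.
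\end{enumerate}
\end{corollary}

Our construction is effective. As a result, the growth rate cannot be read off from the family by any algorithm.

\begin{theorem}\label{undec}
No algorithm decides, given a finite family $\C$ of $2$-edge-colored graphs, whether $\sat_2(n,\C)=O(n)$. This remains true under the promise that $\sat_2(n,\C)$ is either $\Theta(n)$ or $\Theta(n^2)$.
\end{theorem}

In Section \ref{sec:transfer} we carry these results over to families that are invariant under permutations of the palette, as those in \cite{BFVW,F+} are, and to uncolored $3$-uniform hypergraphs.

Several results in other settings are related. Calbet and Freschi \cite{CF} essentially determined which sequences are saturation functions of possibly infinite families of uncolored graphs. Bo\v skovi\'c and Keszegh found superlinear saturation functions of edge-ordered graphs \cite{BK1} and asked whether oriented graphs have only finitely many orders of magnitude \cite{BK2}. For Tur\'an numbers, Bukh and Conlon \cite{BC} realized every rational exponent between $1$ and $2$ by a finite family, and Li and Liu \cite{LL} proved undecidability results for hypergraph Tur\'an densities.

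Here is the idea of the proof of Theorem \ref{main}. The red edges of a saturated graph encode a computation, and the forbidden graphs rule out incorrect steps. Blue edges are forced wherever the encoding is incomplete. The computation determines the order $n$ of the graph and forces about $f(n)$ further blue edges. The difficulty is that a graph with $\varepsilon n^2$ edges can afford to omit a constant fraction of the encoding, and a single missing step ruins an ordinary computation. We therefore store the computation in polynomials of bounded degree over $\F_2$ (Section \ref{sec:alg}). We then show that the underlying vector space, its size, and a correct computation can all be recovered after such erasures (Section \ref{sec:erase}).

Three ingredients are borrowed. The logical description of a computation is that of Fagin \cite{Fa}. The recovery argument adapts the self-correction technique of Blum, Luby and Rubinfeld \cite{BLR} and its low-degree version \cite{AKKLR}. Forbidding overlaps and bridging edges between small gadgets is a device of Pikhurko \cite{P2} and Behague \cite{B}.

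\subsection{Regularity}

We first prove that admissibility is necessary. Extending a $\C$-free graph to a maximal one never uses a blocked pair, which gives the following standard observation.

\begin{observation}\label{complete}
If $G$ is a $\C$-free graph of order $n$ with at most $b$ unblocked nonedges, then $\sat_t(n,\C)\le e(G)+b$.
\end{observation}

\begin{proposition}\label{reg}
Suppose that every member of $\C$ has at most $h$ vertices. Then
$$|\sat_t(n+1,\C)-\sat_t(n,\C)|\le thn\qquad\text{for } n\ge h.$$
If $f:\N\to\N$ is unbounded and $\sat_t(n,\C)=\Theta(f(n))$, then $f$ is admissible.
\end{proposition}

\begin{proof}
Adding an isolated vertex to a saturated graph of order $n\ge h$ gives a $\C$-free graph with at most $n$ unblocked nonedges. By Observation \ref{complete}, $\sat_t(n+1,\C)\le\sat_t(n,\C)+n$.

Now let $G$ be saturated of order $n+1$. For each nonedge and each color, fix a member of $\C$ created by that addition. The copies fixed for one nonedge cover at most $th$ vertices. Hence some vertex $v$ is used by at most $th\binom{n+1}{2}/(n+1)=thn/2$ nonedges. All other nonedges of $G-v$ remain blocked, and Observation \ref{complete} completes the proof of the inequality.

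If a saturated graph of order at least $h$ has two isolated vertices, then it stays saturated when further isolated vertices are added. So an unbounded saturation function is at least $(n-1)/2$ for all $n\ge h$. This gives the first condition in \eqref{adm}. For large $m$ and $n$ with $m\le 2n$, the second condition follows by summing the inequality above. If $m>2n$, or if $m$ or $n$ is bounded, it follows from $1\le f(n)=O(n^2)$.
\end{proof}

\section{Algebras That Count}\label{sec:alg}

From now on $f$ is admissible and computable in polynomial time. In this section we write axioms that force a vector space to compute $f$ at a point determined by its own size.

An \emph{algebra} is a finite vector space $W$ over $\F_2$ together with maps $Q_1,\dots,Q_p:W\to W$. We write $Q_0$ for the identity. The algebra has \emph{degree at most $d$} if $W=\F_2^M$ and each coordinate of each $Q_j$ is a polynomial of degree at most $d$. \emph{Terms} are built from variables and $0$ using $+$ and $Q_1,\dots,Q_p$. A \emph{formula} is a Boolean combination of equations between terms.

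A \emph{label} is a pair $\lambda\in\{0,1\}^2$. It is \emph{heavy} if $\lambda_1=1$ and \emph{marked} if $\lambda_2=1$. Given a formula $\Psi_\lambda(x,z_1,\dots,z_k)$ for each label, we say that $x\in W$ \emph{fits} $\lambda$ if $\Psi_\lambda(x,z_1,\dots,z_k)$ holds for all $z_1,\dots,z_k\in W$.

Let $q\ge2$ be an integer. For $w\in\N$, write $w=2^M+\nu$ with $0\le\nu<2^M$, and put
$$\mu(w)=\min\big\{\lfloor\sqrt{f(qw)}\rfloor,\ 2^M-1\big\}.$$
Since $f(qw)=O(w^2)$, we have
\begin{equation}\label{mu}
\mu(w)^2\le f(qw)=O\big((\mu(w)+1)^2\big).
\end{equation}
An algebra is \emph{correct of weight $w$} if it has dimension $M$, each element fits exactly one label, exactly $\nu$ elements are heavy, and exactly $\mu(w)$ elements are marked. Thus the weight counts heavy elements twice and all others once.

\begin{lemma}\label{alg}
There are integers $p$ and $d\ge 2$, depending only on $f$, such that for every $q\ge2$ there are formulas $\Psi_\lambda$ with the following properties.
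\begin{enumerate}
\item[(i)] Every algebra in which some element fits some label is correct, of some weight.
\item[(ii)] For all sufficiently large $w$ there is a correct algebra $W_w$ of weight $w$ and degree at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first allow constants and operations with several arguments, and remove them at the end. We use a product, constants $1,T,\omega$, a unary operation $B$, and further operations introduced below. All variables in the axioms are universally quantified.

\begin{enumerate}
\item[(A1)] $W$ is a commutative ring with identity $1$, and $z^2=z$ implies $z\in\{0,1\}$. Also $\omega\neq0$, and $Tz=0$ if and only if $z\in\{0,\omega\}$.
\end{enumerate}
As $W$ is finite, some positive power of $T$ is idempotent. This power is not $1$, because $T\omega=0$. So multiplication by $T$ is nilpotent with a one-dimensional kernel, and hence is a single Jordan block. If $M=\dim W$, then $T^M=0\ne T^{M-1}$. Therefore $W=\F_2[T]/(T^M)$ and $\omega=T^{M-1}$.

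Call $z$ a \emph{position} if $z\ne0$ and $B(z)=0$.
\begin{enumerate}
\item[(A2)] $1$ is a position. If $z\neq\omega$ is a position, then so is $Tz$. If $z,z'$ are positions and $yz=yz'=\omega$, then $z=z'$.
\end{enumerate}
It follows that $1,T,\dots,T^{M-1}$ are positions. There are no others. Indeed, if the lowest term of a position $z$ is $T^i$, then $y=T^{M-1-i}$ satisfies $yz=yT^i=\omega$, so $z=T^i$.

Identify $T^i$ with $i$. The first position, the last position and the successor relation are all expressed by formulas. Any further operation $F$ defines a relation on positions, namely $F(z_1,\dots,z_k)\neq0$. We introduce three unary relations $U_1,U_2,U_3$ in this way, and read them as the binary expansions of integers $\nu,\mu,q'<2^M$.
\begin{enumerate}
\item[(A3)] $T^{\lfloor\log_2q\rfloor}\ne0$. A position lies in $U_3$ if and only if it equals one of the powers $T^i$ for which $2^i$ occurs in the binary expansion of $q$.
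\end{enumerate}
This says that $M\ge2$ and $q'=q$.

Fix a one-tape Turing machine which reads $(U_1,U_2,U_3)$ as a string of length $M\ge2$ and decides, in fewer than $M^a$ steps, whether $q'\ge1$ and
$$\mu=\min\big\{\lfloor\sqrt{f(q'(2^M+\nu))}\rfloor,\ 2^M-1\big\}.$$
Neither the machine nor $a$ depends on $q$. Index times and tape cells by $a$-tuples of positions, in lexicographic order. The \emph{content} of a cell is its symbol, together with the state if the head is there. For each possible content, introduce a $2a$-ary relation saying that a given cell has this content at a given time.
\begin{enumerate}
\item[(A4)] Each cell has exactly one content at each time. At time $0$ the contents are those of the initial configuration. At later times each content is obtained from the neighboring contents at the previous time by the transition rule. The final configuration is not rejecting.
\end{enumerate}
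Here a halted machine stays in its configuration. The lexicographic successor relation on $a$-tuples is expressed by a formula, so (A4) is a finite list of universally quantified formulas. The new relations can be chosen to satisfy it exactly when the machine accepts.

Let $\Psi_\lambda$ be the conjunction of (A1)--(A4), written in variables other than $x$, and the following condition.
\begin{enumerate}
\item[(A5)] If $x=0$, then $\lambda=(0,0)$. If $z$ is a position and $xz=\omega$, then for $j=1,2$ we have $\lambda_j=1$ if and only if $z\in U_j$.
\end{enumerate}

Suppose that some element fits some label. Then (A1)--(A4) hold. Every nonzero $x$ satisfies $xT^i=\omega$ for exactly one $i$, and each $i$ arises from exactly $2^i$ elements. Hence every element fits exactly one label, $\nu$ elements are heavy, and $\mu$ elements are marked. By (A3) and (A4), $\mu=\mu(2^M+\nu)$. This proves (i).

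For (ii), write $w=2^M+\nu$ and take $W=\F_2[T]/(T^M)$, with $\omega=T^{M-1}$ and
$$B\Big(\sum_j z_jT^j\Big)=\sum_j z_j(z_0+\dots+z_{j-1})T^j .$$
This quadratic map vanishes exactly when at most one $z_j$ is nonzero, so (A1) and (A2) hold. Let $U_1,U_2,U_3$ encode $\nu,\mu(w),q$, and let the remaining relations describe the accepting computation. The positions form a basis, so every relation on them is defined by a multilinear operation. All operations therefore have degree at most $d=2a$.

It remains to make the operations unary. For $M\geq d$, split the $M$ coordinates into $2d$ blocks, some possibly empty, each of size at most $\lfloor M/d\rfloor$. Also fix $d$ disjoint \emph{slots} of $\lfloor M/d\rfloor$ coordinates each. The arguments of a $k$-ary operation $F$ consist of $2dk$ blocks, and each monomial of $F$ involves at most $d$ of them.

For each set $I$ of $d$ of these blocks, assign a different slot to each member of $I$. Let $L_{I,i}$ be the linear map that copies the blocks of the $i$th argument lying in $I$ to their slots and puts zeros elsewhere. Assign each monomial to one set $I$ containing its blocks. This gives
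$$F(z_1,\dots,z_k)=\sum_I P_I\big(L_{I,1}z_1+\dots+L_{I,k}z_k\big),$$
where each $P_I:W\to W$ has degree at most $d$. The shape of the right side depends only on $k$ and $d$. A constant can be written as $P(0)$ for a constant map $P$.

Let $Q_1,\dots,Q_p$ be all these unary maps, and replace each operation in $\Psi_\lambda$ by the corresponding term. Then (ii) holds. In an arbitrary algebra the terms still define operations, so the proof of (i) is unaffected.
\end{proof}

\section{Erasures}\label{sec:erase}

In this section we encode $W_w$ using a bounded number of links per element, in a way that tolerates erasures. Fix $p$ and $d$ from Lemma \ref{alg}, and put
$$r=p+5,\qquad q=10r+30 .$$
Let $\Psi_\lambda$ be the formulas for this $q$. All implicit constants below depend only on these choices and on $f$.

A \emph{system} is a finite set $X$ in which every element has a label, together with $r$ binary relations called \emph{pointers}. Loops are allowed. The pointers are named $Q_0,\dots,Q_p,\pi_1,\pi_2,\pi_3,\sigma$.

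A condition is \emph{existential} if it asserts the existence of a bounded number of elements with specified labels, pointers, equalities and inequalities among them, or is a finite disjunction of such assertions. It never requires a pointer to be absent. A \emph{rule} forbids an existential condition.

The \emph{standard system} $X_w$ is the set $W_w=\F_2^M$, with each element given the label that it fits. Its pointers are the graphs of the following maps. The maps $Q_j$ are those of the algebra. Split the coordinates into three blocks, of sizes $\lfloor M/2\rfloor$, $\lfloor M/2\rfloor$ and $M-2\lfloor M/2\rfloor$. Let $\pi_i(x)$ be the $i$th block of $x$ followed by zeros, and let $\sigma=\pi_1+\pi_2$.

In any system, let $\Add(x,y,z)$ mean that for each $i\in[3]$ there is an element $b$ with
$$\pi_1(b)=\pi_i(x),\qquad \pi_2(b)=\pi_i(y),\qquad \sigma(b)=\pi_i(z).$$
Each equality here means that the two indicated pointers have a common target. This condition is existential, and in $X_w$ it holds exactly when $x+y=z$.

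A \emph{letter} is a pair $(j,x)$ with $0\le j\le p$ and $x\in X$. It \emph{joins} $y$ and $z$ if $x$ has a $Q_j$-pointer to some $c$ for which $\Add(c,y,z)$ or $\Add(c,z,y)$ holds. This relation is symmetric in $y$ and $z$. An ordered pair $(x,y)$ is \emph{complete} if each of the letters $(0,x),\dots,(p,x)$ joins $y$ to some element. Completeness is existential. In $X_w$ the letter $(j,x)$ acts as translation by $Q_j(x)$, so every pair is complete.

\begin{lemma}\label{erase}
There are a finite set of rules, obeyed by every $X_w$, and a constant $\delta_0>0$ with the following property. Suppose that a nonempty system $X$ obeys the rules and has at most $\delta|X|^2$ incomplete pairs, where $\delta\le\delta_0$. Then there are a correct algebra $W$ and a label-preserving bijection between a subset of $X$ and a subset of $W$, such that each subset omits only $O(\delta|X|)$ elements.
\end{lemma}

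\begin{proof}
Put $K=2^{d+2}$. A \emph{word} is a sequence of at most $K$ letters. It \emph{takes} $y$ to $z$ if its letters, read in order, join the consecutive elements of some sequence from $y$ to $z$. The empty word takes each element to itself.

Write $u\approx v$ if the words $u$ and $v$ take some element to a common element. Write $u\sep v$ if they take some element to two different elements. Both conditions are existential. In $X_w$, a word $u$ acts as translation by the sum $\val(u)$ of the vectors $Q_j(x)$ over its letters. There $u\approx v$ means $\val(u)=\val(v)$, and $u\sep v$ means $\val(u)\ne\val(v)$.

Let $u$ and $v$ have length at most $2$. Call $v$ a \emph{$j$-image} of $u$ if there are elements $x_S$, indexed by the nonempty sets $S\subseteq[d+1]$, such that
\begin{equation}\label{image}
(0,x_S)\approx u\prod_{i\in S}\big(u\,(0,x_{\{i\}})\big)\quad\text{for all }S,\qquad\text{and}\qquad v\approx\prod_S(j,x_S).
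\end{equation}
Products denote concatenation in a fixed order, and all these words have length at most $K$. In $X_w$, the first condition says that $x_S=\val(u)+\sum_{i\in S}g_i$ for some vectors $g_1,\dots,g_{d+1}$. The $(d+1)$-fold differences of $Q_j$ vanish, because $Q_j$ has degree at most $d$. Hence, in $X_w$, every $j$-image $v$ of $u$ satisfies $\val(v)=Q_j(\val(u))$.

Let $x$ have label $\lambda$. A \emph{refutation} of $x$ assigns a word $u_\tau$ of length at most $2$ to every term $\tau$ occurring in $\Psi_\lambda$, including subterms, and a truth value to every equation of $\Psi_\lambda$, so that:
\begin{itemize}
\item $u_x=(0,x)$, and $u_0$ is empty;
\item $u_{\tau+\tau'}\approx u_\tau u_{\tau'}$, and $u_{Q_j(\tau)}$ is a $j$-image of $u_\tau$;
\item $u_\tau\approx u_{\tau'}$ if the equation $\tau=\tau'$ is declared true, and $u_\tau\sep u_{\tau'}$ if it is declared false;
\item the declared truth values make $\Psi_\lambda$ false.
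\end{itemize}
Having a refutation is an existential condition. The rules are as follows.
\begin{enumerate}
\item[(R1)] No words satisfy both $u\approx v$ and $u\sep v$.
\item[(R2)] No letters $\gamma,\gamma'$ satisfy $\gamma\gamma'\sep\gamma'\gamma$.
\item[(R3)] No distinct elements $x,x'$ satisfy $(0,x)\approx(0,x')$.
\item[(R4)] If $(0,x)$ joins $y$ and $z$, then $(0,x)(0,y)\sep(0,z)$ does not hold.
\item[(R5)] No element has a refutation.
\end{enumerate}
Every $X_w$ obeys (R1)--(R4). It also obeys (R5), since in a refutation the vectors $\val(u_\tau)$ would evaluate the terms correctly and show that $x$ does not fit its label.

Set $\eta=1/(100K)$ and $\delta_0=\eta^2$. Let $X$ be as in the statement, and put $N=|X|$.

\medskip
\textit{Step 1: A vector space.}
By (R1) with $u=v$ a single letter, each letter joins an element to at most one element. By symmetry, each letter is therefore a partially defined involution of $X$, and each word is a partially defined injection.

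Let $X'$ be the set of elements that are the first entry of at most $\eta N$ incomplete pairs. Then
\begin{equation}\label{bad}
|X\setminus X'|\le\delta N/\eta\le\eta N .
\end{equation}
From now on we use only letters $(j,x)$ with $x\in X'$. By injectivity, a word of length $k$ is undefined at no more than $k\eta N\le N/100$ elements. In particular, any three words are all defined at some common element.

Together with (R1), this shows that exactly one of $u\approx v$ and $u\sep v$ holds, and that $u\approx v$ if and only if $u$ and $v$ agree wherever both are defined. It follows that $\approx$ is an equivalence relation. It also follows that $u\approx u'$ and $v\approx v'$ imply $uv\approx u'v'$, provided that $uv$ and $u'v'$ have length at most $K$.

We claim that every word $u$ is equivalent to one of length $2$. By averaging, there is an element $y$ at which $(0,x)$ is defined for at least $(1-\eta)|X'|\ge(1-2\eta)N$ elements $x\in X'$. By (R3) these letters take $y$ to distinct elements, which form a set $Y$. Since $u$ is injective and $2|Y|-N/100>N$, the word $u$ takes some $y_1\in Y$ to some $y_2\in Y$. Say that $(0,x_i)$ joins $y$ and $y_i$. Then $(0,x_1)(0,x_2)$ also takes $y_1$ to $y_2$, which proves the claim.

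Let $W$ be the set of equivalence classes, and define $[u]+[v]=[uv]$ using representatives of length $2$. This is well defined, and the same identity holds whenever $uv$ has length at most $K$. Thus addition is associative, and the empty word is its identity. The classes of letters generate $W$, commute by (R2), and satisfy $[\gamma]+[\gamma]=0$. So $W$ is a vector space over $\F_2$.

\medskip
\textit{Step 2: Its size.}
Choose a representative of length $2$ for each class. Some element of $X$ lies in the domain of at least $(1-2\eta)|W|$ of these representatives, and they take it to distinct elements. Hence $|W|\le N/(1-2\eta)$.

Define $\iota:X'\to W$ by $\iota(x)=[(0,x)]$. By (R3), $\iota$ is injective. Its image $D$ therefore satisfies
$$|D|\ge(1-\eta)N\ge(1-3\eta)|W| .$$

We need a sharper bound. If $x,y\in X'$ and $(0,x)$ takes $y$ to some $z\in X'$, then (R4) gives $\iota(x)+\iota(y)=\iota(z)\in D$. By \eqref{bad} and the injectivity of letters, this applies to all but at most $(\delta+\delta/\eta)N^2$ pairs in $X'\times X'$. On the other hand, each element of $W\setminus D$ is the sum of at least $2|D|-|W|\ge N/2$ ordered pairs from $D$. Therefore
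\begin{equation}\label{missing}
|W\setminus D|\le2(1+1/\eta)\,\delta N .
\end{equation}

\medskip
\textit{Step 3: The operations.}
Let $c\in W$, and choose $g_1,\dots,g_{d+1}\in W$ independently and uniformly. For each nonempty $S\subseteq[d+1]$, the vector $c+\sum_{i\in S}g_i$ is uniform on $W$. As $2^{d+1}\cdot3\eta<1$, some choice puts all these vectors in $D$. Fix such a choice for each $c$, write the vectors as $\iota(x_S)$, and define
$$Q_j(c)=\sum_S[(j,x_S)]\qquad(1\le j\le p).$$
This makes $W$ an algebra. We do not need the maps $Q_j$ to be polynomials or to be independent of the choices. What matters is that if $u$ and $v$ have length at most $2$ and represent $c$ and $Q_j(c)$, then \eqref{image} holds. That is, $v$ is a $j$-image of $u$.

Let $x\in X'$ have label $\lambda$, and suppose that $\iota(x)$ does not fit $\lambda$. Choose values of the other variables that make $\Psi_\lambda$ false. Represent the value of each term by a word of length at most $2$, using $(0,x)$ for $x$ and the empty word for $0$. These words form a refutation of $x$, contrary to (R5).

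Hence $\iota(x)$ fits the label of $x$ for every $x\in X'$. Since $X'$ is nonempty, $W$ is correct by Lemma \ref{alg}(i), and $\iota$ preserves labels. The bounds \eqref{bad} and \eqref{missing} complete the proof.
\end{proof}

\section{2-Colored Families}\label{sec:graphs}

We now translate systems into graphs whose edges are red or blue. Each element will be represented by a rigid red gadget.

\begin{lemma}\label{gadget}
There are connected graphs $J_\lambda$, one for each label, with the following properties.
\begin{enumerate}
\item $J_\lambda$ has $2q$ vertices if $\lambda$ is heavy and $q$ vertices otherwise.
\item Every edge of $J_\lambda$ lies in a triangle.
\item $J_\lambda$ has $r+1$ distinguished vertices, one \emph{input} and $r$ numbered \emph{outputs}, at pairwise distance at least $3$.
\item If $J_\lambda$ embeds in $J_{\lambda'}$ as a subgraph, then $\lambda=\lambda'$ and the embedding is the identity.
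\end{enumerate}
\end{lemma}

\begin{proof}
Number the labels $k=1,\dots,4$. Take the square of a cycle $v_1\dots v_\ell$, where $\ell$ is $2q-r-1$ or $q-r-1$ as required. For each $i\in\{2,4,\dots,2r,\,2r+2+k\}$, add a distinguished vertex adjacent to $v_i$ and $v_{i+1}$. The first three properties are immediate.

The added vertices have degree $2$, so an embedding maps the squared cycle into the squared cycle. Both are connected and $4$-regular, so this map is an isomorphism. It preserves the cycle itself, whose edges are exactly those lying in two triangles of the square. It also maps added vertices to added vertices. The cyclic sequence of gaps between the chosen indices is $(2,\dots,2,\,2+k,\,\ell-2r-k)$, and its last entry exceeds $6$. This sequence determines $k$ and has no nontrivial rotation or reflection symmetry.
\end{proof}

Let $G$ be a red-blue graph. A \emph{node} of $G$ with label $\lambda$ is an embedding of $J_\lambda$ in the red subgraph. The nodes form a system $X(G)$, in which the $i$th pointer goes from $x$ to $y$ when a red edge joins the $i$th output of $x$ to the input of $y$. Consider the following properties of $G$.
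\begin{enumerate}
\item[(F1)] Two distinct nodes share a vertex.
\item[(F2)] $X(G)$ violates one of the rules of Lemma \ref{erase}.
\item[(F3)] Some red edge between two distinct nodes does not join an output of one to the input of the other, or some output is joined in red to two different inputs.
\item[(F4)] A blue edge joins two distinct nodes $x$ and $y$ that are not both marked, and both $(x,y)$ and $(y,x)$ are complete.
\end{enumerate}
Each property is preserved under adding vertices and edges. Moreover, there is a constant $h$ such that each property, when it holds, already holds in a subgraph on at most $h$ vertices. Let $\C_f$ be the family of all red-blue graphs on at most $h$ vertices having one of these properties. Then $\C_f$ is finite, and $G$ is $\C_f$-free exactly when it has none of (F1)--(F4).

\begin{proposition}\label{upper}
$\sat_2(n,\C_f)=O(f(n))$.
\end{proposition}

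\begin{proof}
Let $w=\lfloor n/q\rfloor$, with $n$ large. For each $x\in X_w$ take a separate red copy of the gadget for its label. Whenever the $i$th pointer sends $x$ to $y$, add a red \emph{pointer edge} from the $i$th output of $x$ to the input of $y$. The resulting graph $G$ has $qw$ vertices and $O(w)$ edges.

Each output meets exactly one pointer edge. Its other neighbors lie in its own gadget and are adjacent to no input. So no pointer edge lies in a triangle. By Lemma \ref{gadget}, the nodes of $G$ are exactly the chosen gadgets, and $X(G)=X_w$. Thus $G$ is $\C_f$-free.

Consider a nonedge between two distinct nodes that are not both marked. Adding it in blue gives (F4), because all pairs in $X_w$ are complete. Adding it in red gives (F3), because every output already has its pointer edge. So only $O(w+\mu(w)^2)$ nonedges are unblocked. By Observation \ref{complete} and \eqref{mu}, $\sat_2(qw,\C_f)=O(w+f(qw))$. Proposition \ref{reg} and \eqref{adm} now give
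$$\sat_2(n,\C_f)=O(n+f(qw))=O(f(n)).\qedhere$$
\end{proof}

\begin{proposition}\label{lower}
$\sat_2(n,\C_f)=\Omega(f(n))$.
\end{proposition}

\begin{proof}
Let $G$ be $(\C_f,2)$-saturated, with $n$ vertices and $m$ edges. As $f(n)=O(n^2)$, we may assume that $m\le\varepsilon n^2$ for a small constant $\varepsilon>0$. Put $X=X(G)$ and $N=|X|$. The nodes are pairwise disjoint, so $N\le m$.

Adding a blue edge changes neither the red subgraph nor $X$, so it can only produce (F4). Hence every nonedge of $G$ joins two distinct nodes $x,y$, not both marked, for which $(x,y)$ and $(y,x)$ are complete. This has three consequences.
\begin{enumerate}
\item A vertex in no node is adjacent to all other vertices. There are at most $2m/(n-1)$ such vertices. For small $\varepsilon$, this gives $N\ge n/(4q)$.
\item If $x\ne y$ and $(x,y)$ is incomplete, then there is an edge between $x$ and $y$. So $X$ has at most $2m+N\le3m$ incomplete pairs.
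\item There is an edge between any two marked nodes. So at most $1+\sqrt{2m}$ nodes are marked.
\end{enumerate}

Put $\delta=3m/N^2$. Then $\delta\le48q^2\varepsilon\le\delta_0$ for small $\varepsilon$, and $\delta N=O(m/n)$. Lemma \ref{erase} gives a correct algebra $W$, of some weight $w$, which agrees with $X$ as a labeled set apart from $O(m/n)$ elements of each.

Counting $2q$ for each heavy element of $W$ and $q$ for each other element gives $qw$. The same count in $X$ gives the number of vertices that lie in nodes. By the first consequence,
$$|n-qw|=O(m/n).$$
Comparing marked elements and using the third consequence,
$$\mu(w)\le1+\sqrt{2m}+O(m/n)=O(\sqrt m).$$
Thus $f(qw)=O(m)$ by \eqref{mu}. Finally, \eqref{adm} gives
$$f(n)\le A\big(f(qw)+n|n-qw|\big)=O(m).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{reg}. For $t=2$, sufficiency follows from Propositions \ref{upper} and \ref{lower}. For $t>2$, add to $\C_f$ a single edge in each of the colors $3,\dots,t$.
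\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
The formulas, the rules, the bound $h$ and hence $\C_f$ can all be computed from an algorithm for $f$ and a polynomial bound on its running time. The constant $A$ is not used in the construction.

Given a Turing machine, let $f(n)=n^2$ if it halts on the empty input within $\log_2n$ steps, and let $f(n)=n$ otherwise. This function is computable in polynomial time, with a bound that can be computed from the machine. If the machine halts, then $f(n)=n^2$ for all large $n$. If it does not, then $f(n)=n$ for all $n$. In both cases $f$ is admissible. So $\sat_2(n,\C_f)$ is quadratic when the machine halts and linear when it does not.
\end{proof}

\section{Invariant Families and Hypergraphs}\label{sec:transfer}

The two colors play very different roles in $\C_f$. In this section we show that neither this asymmetry nor the use of colors is essential. We write $1$ and $2$ for red and blue.

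\begin{theorem}\label{transfer}
Let $f$ be admissible and computable in polynomial time.
\begin{enumerate}
\item For each $t\ge4$ there is a finite family $\C'$ of $t$-edge-colored graphs, invariant under all permutations of $[t]$, with $\sat_t(n,\C')=\Theta(f(n))$.
\item There is a finite family $\f$ of $3$-uniform hypergraphs with $\sat(n,\f)=\Theta(f(n))$.
\end{enumerate}
Both families can be computed from $\C_f$, so Theorem \ref{undec} also holds in these two settings.
\end{theorem}

\begin{proof}[Proof of part 1]
Say that a vertex \emph{sees} the colors of its incident edges. Let $\Gamma(G)$ consist of the nonempty sets of colors that are all seen by a single vertex of $G$. Let $\Gamma_0$ consist of the nonempty subsets of $\{1,2\}$ and of $\{2,\dots,t\}$. Since $t\ge4$, every permutation preserving $\Gamma_0$ fixes $1$ and $2$. Call the colors $3,\dots,t$ \emph{auxiliary}, and consider two properties of $G$.
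\begin{enumerate}
\item[(P1)] No permutation of the colors makes $\Gamma(G)\subseteq\Gamma_0$.
\item[(P2)] After some permutation of the colors, $\Gamma(G)\supseteq\Gamma_0$, and $G$ contains either a member of $\C_f$ or $t-1$ auxiliary edges.
\end{enumerate}
Both properties are invariant, are preserved under adding edges, and are witnessed by bounded subgraphs. They therefore define a finite invariant family $\C'$. We will use the fact that adding a triangle-free component to a $\C_f$-free graph keeps it $\C_f$-free, since such a component meets no node.

For the upper bound, take a minimum $(\C_f,2)$-saturated graph $G$ of order $n-t-3$. Add a disjoint path with two edges, colored $1$ and $2$, and a disjoint star with $t-1$ edges, colored $2,\dots,t$. The result has $\Gamma=\Gamma_0$, has $t-2$ auxiliary edges, and is $\C'$-free. Every nonedge of $G$ is blocked by (P2). Observation \ref{complete} and \eqref{adm} give $\sat_t(n,\C')=O(f(n))$.

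For the lower bound, let $G$ be $(\C',t)$-saturated with $n$ large. Clearly $G$ has an edge. Permute the colors so that $\Gamma(G)\subseteq\Gamma_0$.

\textit{Case 1:} $\Gamma(G)\ne\Gamma_0$. An added edge that leaves $\Gamma(G)$ unchanged produces neither (P1) nor (P2). So $G$ has at most one isolated vertex, and the vertices seeing any one color form a clique. Hence $e(G)=\Omega(n^2)$.

\textit{Case 2:} $\Gamma(G)=\Gamma_0$. Then the auxiliary edges cover fewer than $2t$ vertices, and the subgraph $G_{12}$ in colors $1$ and $2$ is $\C_f$-free. Adding an edge of color $1$ or $2$ between two of the other vertices leaves $\Gamma(G)$ unchanged, so it must create a member of $\C_f$. Observation \ref{complete} applied to $G_{12}$ gives $\sat_2(n,\C_f)\le e(G)+2tn$. An edge between two isolated vertices creates no member of $\C_f$, so also $e(G)\ge(n-1)/2$. These two bounds give $e(G)=\Omega(f(n))$.
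\end{proof}

\begin{proof}[Proof of part 2]
Fix a $3$-uniform hypergraph $S$ with no nontrivial automorphism, in which every pair lies in at least two edges and the link of every vertex contains three disjoint pairs. A large random hypergraph has these properties. Fix distinct vertices $b_1,b_2$ of $S$.

For a $2$-edge-colored graph $G$ disjoint from $S$, define $\widehat G$ on $V(S)\cup V(G)$ by adding to $S$ the triple $b_ixy$ for each edge $xy$ of color $i$. Let $\f$ consist of:
\begin{itemize}
\item every hypergraph obtained by adding one triple to $S$, possibly using new vertices, unless the triple is $b_ixy$ with $x$ and $y$ new;
\item the hypergraph $S+b_1xy+b_2xy$, with $x$ and $y$ new;
\item the hypergraphs $\widehat F$ for $F\in\C_f$.
\end{itemize}

In $\widehat G$, the link of a vertex of $G$ is covered by $\{b_1,b_2\}$, so that vertex lies in no copy of $S$. Hence the identity is the only embedding of $S$ in $\widehat G$. It follows that $\widehat G$ is $\f$-free exactly when $G$ is $\C_f$-free. Adding a triple to $\widehat G$ either creates a member of one of the first two kinds or amounts to adding a colored edge to $G$. So $\widehat G$ is $\f$-saturated exactly when $G$ is $(\C_f,2)$-saturated. Furthermore, every $\f$-free hypergraph containing $S$ is isomorphic to some $\widehat G$.

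If an $\f$-saturated hypergraph does not contain $S$, then each missing triple completes a copy of $S$. Every pair of vertices then lies in an edge, so there are at least $\frac13\binom n2$ edges. Writing $s=e(S)+\sat_2(n-|V(S)|,\C_f)$, we obtain
$$\min\Big\{s,\tfrac13\tbinom n2\Big\}\le\sat(n,\f)\le s .$$
By \eqref{adm}, $s=\Theta(f(n))$ and $f(n)=O(n^2)$, which completes the proof.
\end{proof}

Pikhurko \cite{P1} proved that $\sat(n,\f)=O(n^2)$ for every finite family of $3$-uniform hypergraphs. Theorem \ref{transfer} shows that every rational exponent between $1$ and $2$ occurs, along with many irrational ones. Admissibility is not necessary for hypergraphs, since Behague \cite{B} constructed families whose saturation number is linear for even $n$ and quadratic for odd $n$.

\section{Conclusion}

For finite families, Theorem \ref{main} replaces the dichotomy of K\'aszonyi and Tuza by a continuity condition, and Theorem \ref{undec} shows that no algorithmic classification of the families by growth rate is possible. Our families are large, however, and we have not settled the remaining cases of $\sat_t(n,\R(H))$ left open in \cite{F+,GLP}. It would be interesting to know whether a single edge-colored graph, or the family of colorings of one graph with exactly $c$ colors, can have a saturation function strictly between $n\log n$ and $n^2$. We also do not know whether the first part of Theorem \ref{transfer} holds with two or three colors.

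Finally, polynomial time is a sufficient hypothesis in Theorem \ref{main}, and we do not claim that it is the weakest one. Exhaustive search computes any $\sat_t(n,\C)$ in time $2^{O(n^2)}$, so every realizable exponent is a computable real. Which computable reals in $[1,2]$ are realizable?

\end{document}
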